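\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ff}{\mathbf f}
\newcommand{\tff}{\tilde{\mathbf f}}
\newcommand{\fint}{{}_\A\mathbf f}
\newcommand{\dotU}{\dot{\mathbf U}}
\newcommand{\dotUint}{{}_\A\dot{\mathbf U}}
\newcommand{\gl}{\mathfrak{gl}}
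\newcommand{\osp}{\mathfrak{osp}}

\begin{document}
\title[Modified quantum supergroups of Borcherds type]{Canonical bases for modified quantum supergroups of Borcherds type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct canonical bases for the modified quantum supergroup of a Borcherds--Kac--Moody datum whose isotropic simple roots are odd, and for its tensor products of a highest and a lowest weight module. These data are exactly those for which the half-quantum supergroup has an almost orthonormal global basis. In anisotropic type, bar-consistency is not needed for the existence of the basis, and it is necessary and sufficient for its bar-invariance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Lusztig's modified quantum group $\dotU$ has a canonical basis which extends that of the half-quantum group $\ff$, and which projects to the canonical basis of every tensor product of a highest and a lowest weight integrable module \cite[Part IV]{L}. Clark \cite[Theorem 4.14]{C1} proved the same for quantum covering groups, where a parameter $\pi$ with $\pi^2=1$ records the super signs. His theorem rests on the basis of $\ff$ found by Clark, Hill and Wang \cite{CHW1,CHW2}. It assumes that the Cartan datum is anisotropic and bar-consistent, and that the root datum is $Y$-regular. Such a quantum supergroup is a twist of an ordinary quantum group \cite{CFLW}, and the only finite type example is $\osp(1|2n)$. Chung's extension to quantum symmetric pairs \cite{Ch} keeps these assumptions.

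Outside this class, the results known to us concern $\ff$ and its modules. In anisotropic type, Jeong \cite{J} obtained crystal bases of certain integrable modules, and Kang, Kashiwara and Oh \cite{KKO} categorified $\ff$ without assuming bar-consistency. With isotropic odd roots, canonical bases of $\ff$ were constructed for $\gl(m|1)$ and $\osp(2|2n)$ in \cite{CHW3}. For $\gl(m|1)$ they are compatible with the polynomial modules \cite{DG,C2} and the Kac modules \cite{C2}. An extension to the modified form was proposed in \cite{C1,C2}, and \cite{C2} also raises the problem of a uniform construction. For $\gl(m|n)$ there are bar-invariant bases which are not almost orthonormal \cite{CHW3,DG}. Crystal bases of the negative half in general linear and orthosymplectic types are given in \cite{JKU1,JKU2}. Global bases of $\ff$ for purely even Borcherds data are due to Jeong, Kang and Kashiwara \cite{JKK}.

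\subsection{}
Our main result, Theorem \ref{thm:main}, constructs the canonical basis of $\dotU$ for every \emph{admissible} datum and every root datum. In the super case $\pi=-1$, the admissible data are those of symmetrizable Borcherds superalgebras (cf. \cite{BKM}) with no even isotropic simple root. All three assumptions of \cite{C1} are thereby removed. The finite types covered include
\[
\gl(m|1),\quad \gl(m|2),\quad \osp(m|2),\quad \osp(k|2n)\ (k\le3),\quad D(2|1;\alpha)\ (\alpha\in\Q),\quad F(4),\quad G(3).
\]
The basis is a global basis in the sense of Kashiwara \cite{K}, and it projects to the canonical basis of each module $V(\lambda)\otimes{}^\omega V(\lambda')$. It is bar-invariant under a parity condition which holds for the data of \cite{C1} and for all the types just listed.

We then show that neither hypothesis can be dropped. The integral form of $\ff$ has an almost orthonormal global basis if and only if the datum is admissible (Theorem \ref{thm:sharp}). For instance, $\gl(m|n)$ has such a basis for some simple system exactly when $\min(m,n)\le2$. This does not exclude bases with weaker orthogonality properties, such as those in \cite{DG,JKK}. For a connected anisotropic datum with an odd root, normalized so that the $d_i$ are coprime, Lusztig's basis has a bar-invariant lift to the covering algebra, even up to units, if and only if the datum is bar-consistent (Theorem \ref{thm:bar}).

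The proofs draw on several earlier ideas. The comparison of left and right strings in Section 3 appears, for ordinary Kac--Moody data, in Han's recent proof of the existence of crystal bases \cite{H}. That proof uses positivity of the form at $v=0$, which fails here, and we argue by orthogonality instead. Gluing global bases by means of a right ideal goes back to \cite[\S7]{K}. Realizing tensor products by enlarging the Cartan datum is the framing method of Li \cite{Li} and Fang and Lan \cite{FL}. The description of $\dotU$ as a limit of tensor products follows Wang \cite{W}, and the contraction map is adapted from \cite[Chapter 25]{L} and \cite[\S4]{C1}.

\subsection{}
Section 2 defines $\ff$ and collects formulas for the adjoint action. Section 3 constructs the canonical basis of $\ff$. Section 4 introduces $\dotU$ and its modules, and Section 5 constructs their canonical bases. Section 6 proves the two converse theorems.

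\section{The half-quantum covering group}

In this section we fix the data and prove the rank one facts needed later.

\subsection{Parameters and Cartan data}
Let $R$ be either $\Z^\pi=\Z[\pi]/(\pi^2-1)$, or $\Z$ with $\pi=1$ or $\pi=-1$. Put $\Gamma=\{1,\pi\}$ and
\[
\A=R[v^{\pm1}],\qquad \K=R\otimes\Q(v),\qquad \cO=\K\cap R[[v]],\qquad \Gamma_v=\Gamma+v\cO .
\]
The ring $\K$ is a product of fields. The set $\Gamma_v$ is a group of units of $\cO$, so Nakayama's lemma applies to the ideal $v\cO$.

A \emph{super datum} is a finite set $I$ with a parity $p:I\to\{0,1\}$ and a symmetric $\Z$-valued form on $\Z[I]$ such that $i\cdot i\in2\Z$. An index $i$ is \emph{real} if $i\cdot i>0$, \emph{imaginary} otherwise, and \emph{isotropic} if $i\cdot i=0$. For real $i$ put $d_i=i\cdot i/2$ and $\pi_i=\pi^{p(i)}$. For imaginary $i$ put $\pi_i=1$, and fix a positive integer $d_i$ dividing every $i\cdot j$. Let
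\[
a_{ij}=\frac{i\cdot j}{d_i},\qquad v_i=v^{d_i},\qquad [n]_i=\frac{(\pi_iv_i)^n-v_i^{-n}}{\pi_iv_i-v_i^{-1}}.
\]

\begin{definition}\label{def:adm}
The datum is \emph{admissible} (over $R$) if
\begin{enumerate}
\item[(a)] $i\cdot j\le0$ for $i\ne j$;
\item[(b)] $a_{ij}\in\Z$ and $\pi_i^{a_{ij}}=1$ for all real $i$ and all $j$;
\item[(c)] $\pi^{p(i)}=-1$ for all isotropic $i$.
\end{enumerate}
\end{definition}

Thus $\pi$ may be kept formal when there is no isotropic index.

Fix $\varsigma\in\Gamma$ with $\varsigma^{i\cdot j}=1$ for all $i,j$. One may always take $\varsigma=1$. The bar involution of $\K$ is $R$-linear and sends $v$ to $\varsigma v^{-1}$. With $\sigma_i=\varsigma^{d_i}\pi_i$ we have $\overline{[n]_i}=\sigma_i^{n-1}[n]_i$. We call the datum \emph{consistent} if $\sigma_i=1$ for all $i$.

\begin{example}
(1) Every anisotropic datum is admissible over $\Z^\pi$. For $\varsigma=\pi$, consistency is the bar-consistency condition $d_i\equiv p(i)\pmod2$ of \cite{C1}.

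(2) Let $\pi=-1$ and $\varsigma=1$. The distinguished simple systems of $\gl(m|1)$, $\osp(m|2)$ with $m\ge3$, $\osp(2|2n)$, $F(4)$, $G(3)$, and $D(2|1;\alpha)$ with $\alpha\in\Q_{>0}$ consist of one isotropic odd root and of even roots whose squared lengths have one sign. After scaling the form they are admissible and consistent. Every $D(2|1;\alpha)$ with $\alpha\in\Q\setminus\{0,-1\}$ is isomorphic to one of these. The simple system $\delta_1-\epsilon_1,\epsilon_1-\epsilon_2,\dots,\epsilon_m-\delta_2$ of $\gl(m|2)$ is also admissible and consistent.

(3) For $\osp(3|2n)$ take the simple roots $\epsilon-\delta_1,\delta_1-\delta_2,\dots,\delta_n$, with $(\delta_k,\delta_k)=2$ and with $d_i=2$ at the isotropic root. This datum is admissible and consistent for $\varsigma=\pi=-1$.
\end{example}

\subsection{The algebra $\ff$}
Let $\chi(\nu,\mu)=\pi^{p(\nu)p(\mu)}v^{-\nu\cdot\mu}$. The free $\K$-algebra on generators $\theta_i$ is graded by $|\theta_i|=i$. It has operators $\partial_i,\partial_i^*$ sending $\theta_j$ to $\delta_{ij}$, with
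\[
\partial_i(xy)=\partial_i(x)y+\chi(i,|x|)x\partial_i(y),\qquad
\partial_i^*(xy)=x\partial_i^*(y)+\chi(i,|y|)\partial_i^*(x)y.
\]
It has a symmetric bilinear form such that $(1,1)=1$, $(\theta_ix,y)=(x,\partial_iy)$ and $(x\theta_i,y)=(x,\partial_i^*y)$. As in \cite{L,Y,CHW1}, let $\ff$ be the quotient by the radical. For the data of \cite{C1}, the radical is generated by the Serre relations \cite{CHW1}.

Since $\overline{\partial_i\bar x}=\chi(i,|x|-i)^{-1}\partial_i^*x$, the bar involution fixing the $\theta_i$ descends to $\ff$. Reversal of words is an isometry exchanging $\partial_i$ and $\partial_i^*$, so each argument below has a \emph{mirror image}.

Put $\theta_i^{(n)}=\theta_i^n/[n]_i!$ for real $i$, and $\theta_i^{(n)}=\theta_i^n$ otherwise. These elements generate the $\A$-algebra $\fint$. We write
\[
W_i=\theta_i\ff,\qquad {}_\A W_i=\sum_{n\ge1}\theta_i^{(n)}\fint,\qquad K_i=\ker\partial_i=W_i^\perp,
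\]
and denote the mirror images by a star. Let $W_{ij}=W_i+W_j^*$ and $K_{ij}=K_i\cap K_j^*=W_{ij}^\perp$.

\subsection{The adjoint action}\label{sub:ad}
Fix $i$, and abbreviate $\theta=\theta_i$, $q=\chi(i,i)$ and $\chi_x=\chi(i,|x|)$. Let $(n)_q=1+q+\dots+q^{n-1}$, with Gaussian binomials $\binom ns_q$. Define
\[
A(x)=A_i(x)=x\theta-\chi_x\theta x .
\]
This operator preserves $K_i$. Its divided powers are normalized like those of $\theta$. For $x,y\in K_i$, $u\in K_{ii}$, homogeneous $z\in\ff$ and $j\neq i$, induction gives
\begin{align}
(\theta^nx,\theta^{n'}y)&=\delta_{nn'}(n)_q!\,(x,y),\label{eq:string}\\
z\theta^n&=\sum_s\tbinom ns_q\chi_z^{n-s}\theta^{n-s}A^sz,\label{eq:right}\\
\partial_i^*A^ku&=(k)_q(1-\chi_u^2q^{k-1})A^{k-1}u,\label{eq:lower}\\
\partial_jA^k\theta_j&=\prod_{0\le s<k}(1-\chi(i,j)^2q^s)\,\theta^k.\label{eq:serre}
\end{align}
For \eqref{eq:lower} one uses $\partial_i^*Az=qA\partial_i^*z+(1-\chi_z^2)z$. Put $\rho_n=(\theta^{(n)},\theta^{(n)})$. Since $(Ax,y)=(x,\partial_i^*y)$ on $K_i$, we obtain, for $u,u'\in K_{ii}$,
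\begin{equation}\label{eq:norm}
(\theta^{(n)}A^{(k)}u,\theta^{(n')}A^{(k')}u')=\delta_{nn'}\delta_{kk'}\rho_n\rho_k\prod_{0\le s<k}(1-\chi_u^2q^s)\,(u,u').
\end{equation}
If $i$ is not isotropic, then $\rho_n\in\Gamma_v$. If $i$ is real, \eqref{eq:right} becomes
\begin{equation}\label{eq:rightdiv}
z\theta^{(n)}=\sum_s(\pi_iv_i^{-1})^{s(n-s)}\chi_z^{n-s}\theta^{(n-s)}A^{(s)}z .
\end{equation}
Moreover $A$ obeys the same Leibniz rule as $\partial_i^*$. So for real $i$ and $T\in\{A,\partial_i^*\}$, the $q$-binomial theorem gives
\begin{equation}\label{eq:leibniz}
T^{(n)}(xy)\in\sum_s\A\,T^{(s)}(x)T^{(n-s)}(y).
\end{equation}

From here to the end of Section 5 the datum is admissible. If $i$ is isotropic, then $q=-1$, so $\theta^2=0$ and $A^2=0$. If $i$ is imaginary and $i\cdot\mu=0$, then $i\cdot j=0$ for all $j$ occurring in $\mu$, and \eqref{eq:serre} shows that $A\ff_\mu=0$. If $i$ is real, put $m(\mu)=-i\cdot\mu/d_i$, so that $\chi(i,\mu)^2=q^{-m(\mu)}$.

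\begin{lemma}\label{lem:nil}
Let $i$ be real, and let $S$ be the $\A$-algebra generated by the $A^{(k)}\theta_j^{(c)}$ with $j\ne i$.
\begin{enumerate}
\item $S\subset K_i\cap\fint$ and $\fint=\sum_n\theta^{(n)}S$.
\item If $0\ne u\in K_{ii}$ has weight $\mu$, then $m(\mu)\ge0$ and $A^{m(\mu)+1}u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $A^{(k)}$ preserve $\fint$ by \eqref{eq:rightdiv}, and $S$ by \eqref{eq:leibniz}. Hence $\sum_n\theta^{(n)}S$ is a right ideal of $\fint$ containing $1$. As $K_i$ is a subalgebra, (1) follows.

By (1) and \eqref{eq:string}, $K_i=\K S$. By \eqref{eq:serre}, $A^{1-a_{ij}}\theta_j$ is killed by every $\partial_l$ and so vanishes. Thus $A$ is locally nilpotent on $K_i$. The coefficient in \eqref{eq:lower} is invertible for $k>k_0=\max(m(\mu)+1,0)$. Descending from large $k$ gives $A^{k_0}u=0$, which is (2).
\end{proof}

\begin{remark}\label{rem:general}
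In \S\S\ref{sub:ad}, \ref{sub:double} and \ref{sub:crystal}, we may replace $R$ by $R[\tau]/(\tau^2-\pi)$ and $\Gamma$ by $\langle\tau\rangle$. We may then take any symmetric values $\chi(i,j)\in\Gamma v^{-i\cdot j}$ for $i\ne j$, provided that $\chi(i,j)^2=\chi(i,i)^{a_{ij}}$ for real $i$, and $\chi(i,j)^2=1$ when $i\cdot j=0$. No other property of these values is used there.
\end{remark}

\section{The canonical basis of $\ff$}

In this section we construct a crystal lattice in $\ff$, and then its global basis. Both steps compare a left index $i$ with a right index $j$.

\subsection{Double strings}\label{sub:double}
A set of homogeneous vectors is \emph{almost orthonormal} if $(x,x)\in\Gamma_v$, and $(x,y)\in v\cO$ for $x\ne y$. Such a set is linearly independent. An almost orthonormal basis spans an $\cO$-lattice $L$. We write $x\approx y$ if $x\in\Gamma y+vL$. A homogeneous vector equivalent to a basis vector is a \emph{crystal vector}, and a basis of $L$ consisting of crystal vectors is \emph{adapted}. Two crystal vectors are either equivalent or have product in $v\cO$.

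An almost orthonormal set $Z$ of crystal vectors extends to an adapted basis. Its Gram matrix is invertible over $\cO$, which gives the following fact.
\begin{itemize}
\item[(P)] The orthogonal projection onto $Z^\perp$ exists and preserves $L$. It changes a crystal vector not equivalent to a member of $Z$ by an element of $vL$.
\end{itemize}

Let $i,j\in I$, and let $u\in K_{ij}$ have weight $\mu$. Put $u_k=u\theta_j^{(k)}$ if $j\ne i$, and $u_k=A_i^{(k)}u$ if $j=i$. In both cases $u_k\in K_i$ and $u_k\equiv u\theta_j^{(k)}$ modulo $W_i$. Let $u_l^*\in K_j^*$ be the mirror image, and set
\[
c_{k,n}(u)=\theta_i^{(n)}u_k,\qquad c^*_{l,n}(u)=u_l^*\theta_j^{(n)}.
\]
By \S\ref{sub:ad}, $c_{k,n}(u)=0$ in each of these cases:
\begin{enumerate}
\item[(E1)] $\theta_i^n=0$ or $\theta_j^k=0$;
\item[(E2)] $i=j$ is real and $k>m(\mu)$;
\item[(E3)] $i=j$ is imaginary, $i\cdot\mu=0$ and $k>0$.
\end{enumerate}
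We call all other pairs $(k,n)$ \emph{allowed}, and use the mirror convention for $c^*$. For allowed pairs, \eqref{eq:string} and \eqref{eq:norm} give
\begin{equation}\label{eq:orth}
(c_{k,n}(u),c_{k',n'}(u'))\in\delta_{kk'}\delta_{nn'}\,\Gamma_v\cdot(u,u').
\end{equation}

\begin{lemma}\label{lem:double}
Suppose $(u,u)\in\Gamma_v$. The allowed $c_{k,n}(u)$ and the allowed $c^*_{l,n^*}(u)$ are bases of the same $\cO$-module. There is a bijection between them under which $c_{k,n}(u)\approx c^*_{l,n^*}(u)$, $k+n=l+n^*$ and $n^*\ge k$.
\end{lemma}

\begin{proof}
If $i\ne j$, then $c_{k,n}=c^*_{n,k}$. Let $i=j$ be imaginary. If $i\cdot\mu=0$, then $c^*_{0,n}=\chi_u^nc_{0,n}$. If $i\cdot\mu<0$, then $\chi_u\in v\cO$ and $q\in\cO$. By \eqref{eq:right} the vectors $\theta^nu\theta^k$ then span the same lattice as the $c_{k,n}$ and are congruent to them modulo $v$. The mirror statement compares them with the $c^*_{n,k}$.

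Now let $i=j$ be real (compare \cite[Proposition 4.1]{H}). Put $m=m(\mu)$, and write $a\sim v_i^e$ for $a\in v_i^e\Gamma_v$. For $l\le m$, expand $u_l^*=\sum_{k\le l}\alpha_kc_{k,l-k}$. We have $(u_l^*,c_{0,l})=(u_l^*,u_l^*)$, so $\alpha_0\sim1$. By \eqref{eq:lower}, $\partial_i^*c_{k,n}$ is a combination of $c_{k-1,n}$ and $c_{k,n-1}$, with coefficients $\sim v_i^{1-k}$ and $\sim v_i^{m-2k+1-n}$ respectively. The equation $\partial_i^*u_l^*=0$ therefore gives
\[
(-1)^k\alpha_k\sim v_i^{k(m-l+1)}.
\]

Fix $N$, and put $m'=\min(m,N)$. For $0\le h,l\le m'$ write $c_h=c_{h,N-h}$ and $c_l^*=u_l^*\theta^{(n)}$, where $n=N-l$. Apply \eqref{eq:rightdiv}, and note that $[a+b]_i!/([a]_i![b]_i!)\sim v_i^{-ab}$. The coefficient of $c_h$ in $c_l^*$ is then a sum over $k+s=h$, with $0\le k\le l$ and $0\le s\le n$, of terms in $(-1)^kv_i^e\Gamma_v$, where
\begin{align*}
e&=k(m-l+1)+(n-s)(m-2k-s)-(l-k)(n-s)-ks\\
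&=(n-s)D+k(D+k+1),\qquad D=m-l-h .
\end{align*}
If $h\le m'-l$, then $D\ge0$ and $e\ge0$. Equality holds exactly when $k=0$ and $h=m'-l$. Hence $c_l^*=y+y'$, where $y\approx c_{m'-l}$ and $y'=\sum_{h>m'-l}\gamma_hc_h$ with $\gamma_h\in\K$.

We show by induction on $l$ that $\gamma_h\in v\cO$. For $l'<l$ we know that $c_{l'}^*\approx c_{m'-l'}$. Since $(c_l^*,c^*_{l'})=0$, we get $(y',c^*_{l'})=-(y,c^*_{l'})\in v\cO$. The square matrix $((c_h,c^*_{l'}))_{h>m'-l,\ l'<l}$ is invertible over $\cO$, so $\gamma_h\in v\cO$. Thus $c_k\approx c^*_{m'-k}$, and $n^*=N-m'+k\ge k$.
\end{proof}

\subsection{The crystal lattice}\label{sub:crystal}

\begin{theorem}\label{thm:crystal}
The algebra $\ff$ has an almost orthonormal basis containing $1$ whose lattice $L$ and crystal vectors have the following properties.
\begin{enumerate}
\item Each $K_{ij}$ has an almost orthonormal basis of crystal vectors. As $u$ runs over any such basis, the allowed $c_{k,n}(u)$ form an adapted basis of $\ff$, and so do the allowed $c^*_{l,n}(u)$.
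\item Every crystal vector of nonzero weight is equivalent to some $\theta_i^{(n)}x$ and to some $y\theta_j^{(n')}$, where $n,n'\ge1$, and $x\in K_i$ and $y\in K_j^*$ are crystal vectors.
\end{enumerate}
\end{theorem}

By (1), the nonzero $u_k$ form a basis of $L\cap K_i$. Hence $\theta_i^{(n)}x$ is a crystal vector whenever $x\in K_i$ is one and $\theta_i^n\ne0$. The mirror statement also holds. Together with (2), this determines $L$ and the crystal vectors recursively.

\begin{proof}
We use induction on the weight. Let $\nu\ne0$. Let $C_i\subset\ff_\nu$ consist of the nonzero $\theta_i^{(n)}x$ with $n\ge1$ and $x\in K_i$ a crystal vector, and let $L_i$ be its $\cO$-span. Define $C_j^*$ and $L_j^*$ by mirror image. Put $L_\nu=\sum_iL_i+\sum_jL_j^*$. This finitely generated module spans $\ff_\nu$, and we use it to define $\approx$ in weight $\nu$.

Fix $i,j$. Let $Z_{ij}$ be the set of allowed $c_{k,n}(u)$ of weight $\nu$ with $(k,n)\ne(0,0)$, where $u$ runs over bases as in (1) in lower weights. Define $Z^*_{ij}$ likewise. By \eqref{eq:orth} and Lemma \ref{lem:double}, these sets are almost orthonormal, span the same lattice $L_{ij}$, and agree modulo $vL_{ij}$ up to $\Gamma$.

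The members of $Z_{ij}$ with $n\ge1$ lie in $C_i$ and span $L_i$. Up to $\Gamma$, they represent all of $C_i$ modulo $vL_i$. The mirror statement holds for $Z_{ij}^*$. The members with $n=0$ correspond to members of $Z^*_{ij}$ with $n^*\ge k\ge1$. Therefore $L_{ij}=L_i+L_j^*$ by Nakayama's lemma, and
\begin{equation}\label{eq:dichotomy}
(L_i,L_j^*)\subset\cO,\qquad x\approx y\ \text{ or }\ (x,y)\in v\cO\quad(x\in C_i,\ y\in C_j^*).
\end{equation}

We claim that each $\theta_i^{(n)}x\in C_i$ is equivalent to an element of some $C_j^*$. This is clear if $|x|=0$. Otherwise, by induction, $x$ is equivalent to a vector in some $W_j^*$. For this $j$ we have $x\approx u_k$ with $u\in K_{ij}$ a basis vector. Here $k\ge1$, since $u$ is orthogonal to $W_j^*$ and has invertible norm. So $\theta_i^{(n)}x\approx c_{k,n}(u)\approx c^*_{l,n^*}(u)$ with $n^*\ge1$, which proves the claim.

By the claim, its mirror image and Nakayama's lemma, $L_\nu=\sum_iL_i=\sum_jL_j^*$. So $(L_\nu,L_\nu)\subset\cO$. By the claim and \eqref{eq:dichotomy}, two elements of $\bigcup_iC_i$ are either equivalent or have product in $v\cO$. Representatives of the equivalence classes are thus almost orthonormal, and they span $L_\nu$ by Nakayama's lemma. This gives the basis and proves (2).

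Finally, $Z_{ij}$ and $Z^*_{ij}$ now consist of crystal vectors, and each spans $W_{ij}\cap\ff_\nu$. So (1) follows from (P).
\end{proof}

In the bases of (1), the operators $\partial_i$, $\partial_i^*$ and multiplication by $\theta_i^{(n)}$ have entries in $\cO[v^{-1}]$. They therefore preserve $L[v^{-1}]$. In particular $\fint\subset L[v^{-1}]$.

\subsection{Two lemmas}
Let $V$ be a $\K$-module with a bar involution, an $\A$-submodule $M$ and an $\cO$-submodule $\cL$. A basis $G$ of $V$ is \emph{global} if it is an $\A$-basis of $M$, and both $G$ and $\bar G$ are $\cO$-bases of $\cL$. If a global basis exists, then
\begin{equation}\label{eq:unique}
M\cap v\cL\cap\bar\cL=0,
\end{equation}
because $\A\cap v\cO\cap\bar\cO=0$. The next lemma is a variant of \cite[\S24.2]{L} and \cite[\S7]{K}.

\begin{lemma}\label{lem:global}
Let $H$ be a partially ordered set in which each element has finitely many elements below it. Suppose that $(e_h)_{h\in H}$ spans $M$, and that $(s_h)$ and $(s_h')$ are bases of $V$ which span $\cL$. Assume
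\[
e_h-s_h\in\sum_{h'<h}\cO[v^{-1}]s_{h'},\qquad \bar e_h-s'_h\in\sum_{h'<h}\cO[v^{-1}]s'_{h'}.
\]
Then there is a global basis $(g_h)$ with $g_h\in e_h+\sum_{h'<h}\A e_{h'}$ and
\[
g_h\in s_h+\sum_{h'<h}v\cO s_{h'},\qquad \bar g_h\in s'_h+\sum_{h'<h}\cO s'_{h'}.
\]
If $\bar e_h=e_h$ and $s'_h=s_h$ for all $h$, then $\bar g_h=g_h$.
\end{lemma}

\begin{proof}
By induction we may write $e_h=s_h+\sum_{h'<h}\alpha_{h'}g_{h'}$ and $\bar e_h=s_h'+\sum_{h'<h}\beta_{h'}\bar g_{h'}$, with coefficients in $\cO[v^{-1}]$. There is a unique $\gamma_{h'}\in\A$ with $\gamma_{h'}-\alpha_{h'}\in v\cO$ and $\bar\gamma_{h'}-\beta_{h'}\in\cO$. Indeed, the first condition prescribes its terms of degree at most $0$, and the second prescribes the others. Take $g_h=e_h-\sum\gamma_{h'}g_{h'}$. Under the last hypothesis, induction gives $\alpha_{h'}=\beta_{h'}$, so $\gamma_{h'}$ is bar-invariant.
\end{proof}

We also need an integral version of (E2).

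\begin{lemma}\label{lem:integral}
Let $i$ be real, $x\in\fint_\mu$, and $k\in\N$ with $k>m(\mu)$. Then
\[
x\theta_i^{(k)}\in{}_\A W_i+\sum_{k'>k}\fint\,\theta_i^{(k')}.
\]
\end{lemma}

\begin{proof}
Put $A^{\{a\}}=A^a/(a)_q!$, which differs from $A^{(a)}$ by a unit of $\A$. Put $T_s=(\partial_i^*)^s/\prod_{r=1}^s(1-q^r)$. For $u\in K_{ii}$, \eqref{eq:lower} gives
\[
T_sA^{\{a\}}u=\tbinom{a-1-m(|u|)}{s}_qA^{\{a-s\}}u,
\]
read as $0$ if $s>a$. Taking $u=\theta_j^{(c)}$ and using \eqref{eq:leibniz}, we see that $T_s$ preserves $S$.

Let $m=m(\mu)$. We claim that $\sum_{s\ge0}q^{s(k+s)}A^{\{k+s\}}T_s$ kills $K_i\cap\ff_\mu$. By Theorem \ref{thm:crystal}, this space is spanned by vectors $A^{\{a\}}u$ with $u\in K_{ii}$ and $m(|u|)=m+2a$. By the $q$-Vandermonde identity, the image of such a vector is
\[
\sum_{s=0}^aq^{s(k+s)}\tbinom{k+a}{a-s}_q\tbinom{-m-a-1}{s}_qA^{\{k+a\}}u=\tbinom{k-m-1}{a}_qA^{\{k+a\}}u .
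\]
If $a\ge k-m$, the binomial vanishes. Otherwise $k+a>m+2a$, and $A^{k+a}u=0$. This proves the claim.

By Lemma \ref{lem:nil} we may assume $x\in S$. The claim gives $A^{(k)}x\in\sum_{k'>k}A^{(k')}S$. By \eqref{eq:rightdiv}, $A^{(n)}y\equiv y\theta^{(n)}$ modulo ${}_\A W_i$ for $y\in S$, and the lemma follows.
\end{proof}

\subsection{The global basis}

\begin{theorem}\label{thm:half}
There is an adapted basis $B\ni1$ of $\ff$ which is global for $(\fint,L)$. For all $i$ and $n$, the $\A$-module $\sum_{n'\ge n}\theta_i^{(n')}\fint$ and its mirror image are spanned by subsets of $B$. If the datum is consistent, then $\bar b=b$ for all $b\in B$.
\end{theorem}

By \eqref{eq:unique}, the set $\cB=B\cup\pi B$ is unique. We call it the \emph{canonical basis} of $\ff$.

\begin{proof}
We use induction on the weight. Fix $\nu\neq0$ and $i,j\in I$, and let $P$ be the orthogonal projection onto $K_{ij}$. In lower weights, put $B^{ij}=B\setminus(W_i\cup W_j^*)$. The remaining elements of $B$ form a basis of the bar-stable space $W_{ij}$. Hence $P(B^{ij})$ is a basis as in Theorem \ref{thm:crystal}(1), and $P(\overline{B^{ij}})$ is an $\cO$-basis of $L\cap K_{ij}$.

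Consider the triples $h=(n,k,b)$ with $b\in B^{ij}$, with $(k,n)\ne(0,0)$ allowed for $|b|$, and with $ni+|b|+kj=\nu$. Declare $h'<h$ if $(n',k')>(n,k)$ lexicographically. Put
\[
e_h=\theta_i^{(n)}b\,\theta_j^{(k)},\qquad s_h=c_{k,n}(Pb),\qquad s'_h=\epsilon_hc_{k,n}(P\bar b),
\]
where $\epsilon_h\in\Gamma$ is given by $\bar e_h=\epsilon_h\theta_i^{(n)}\bar b\,\theta_j^{(k)}$. Both $(s_h)$ and $(s_h')$ are bases of $L_\nu\cap W_{ij}$.

Expand $b$ and $\bar b$ in the vectors $c_{k_1,n_1}(u)$. Terms with $n_1>0$ contribute elements of $\theta_i^{n+1}\ff$ to $e_h$ and $\bar e_h$. Modulo that space, a term with $n_1=0$ contributes a multiple of $c_{k+k_1,n}(u)$. This gives the triangularity required in Lemma \ref{lem:global}.

Next let $b\in B$ and $(k,n)\ne(0,0)$ be arbitrary, with $ni+|b|+kj=\nu$. We claim that $\theta_i^{(n)}b\theta_j^{(k)}$ is an $\A$-combination of the $e_{h'}$ with $(n',k')\ge(n,k)$. If it is not itself some $e_h$, then $b\in{}_\A W_i\cup{}_\A W_j^*$ or one of (E1)--(E3) holds. In each case it is an $\A$-combination of such products with larger $(n,k)$. For (E2) this is Lemma \ref{lem:integral}, and for (E3) it follows from $b\theta_i=\chi_b\theta_ib$. The claim follows by descending induction. In particular, the $e_h$ span ${}_\A W_i+{}_\A W_j^*$ in weight $\nu$.

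Lemma \ref{lem:global} now gives a global basis $(g_h)$ of $W_{ij}\cap\ff_\nu$, which is bar-invariant in the consistent case. For $n_0\ge1$, the $g_h$ with $n\ge n_0$ span $\sum_{n\ge n_0}\theta_i^{(n)}\fint$ in weight $\nu$. Those with $n\ge1$ form a global basis of $W_i\cap\ff_\nu$.

Let $x$ be a crystal vector. If $x+vL_\nu$ meets $W_i$, it thus contains a unique element $G_i(x)$ of ${}_\A W_i\cap\bar L$. Define $G_j^*(x)$ by mirror image. When both are defined they are equal, by \eqref{eq:unique} for $W_{ij}$. By Theorem \ref{thm:crystal}(2), at least one $G_i(x)$ and at least one $G^*_j(x)$ are defined. So all of them have a common value $G(x)$.

Let $x$ run over an adapted basis. The $G(x)$ form an adapted basis which, up to $\Gamma$, contains the global basis of each $W_i$ and each $W_j^*$. In weight $\nu$ we have $\fint=\sum_i{}_\A W_i$ and $L=\sum_i(L\cap W_i)$. Hence this basis is global.
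\end{proof}

\section{The modified quantum covering groups}

In this section we define $\dotU$, and prove the lattice property of tensor products that Section 5 requires.

\subsection{The modified form}
A \emph{root datum} is an abelian group $X$, with elements $i'\in X$ and homomorphisms $\lambda\mapsto\lambda_i\in\Z$ for $i\in I$, such that $(j')_i=a_{ij}$. It is \emph{$Y$-regular} if these homomorphisms are linearly independent. Let $X^+$ be the set of $\lambda$ with all $\lambda_i\ge0$, and extend $i\mapsto i'$ additively.

\begin{definition}
The $\K$-algebra $\dotU$ is generated by orthogonal idempotents $1_\lambda$ for $\lambda\in X$, and by elements $E_i1_\lambda=1_{\lambda+i'}E_i$ and $F_i1_\lambda=1_{\lambda-i'}F_i$. The $E_i$, and likewise the $F_i$, satisfy the relations of $\ff$, and
\[
(E_iF_j-\pi^{p(i)p(j)}F_jE_i)1_\lambda=\delta_{ij}[\lambda_i]_i1_\lambda .
\]
We write $x^+$ and $x^-$ for $x\in\ff$ evaluated at the $E_i$ and at the $F_i$. The $x^\pm1_\lambda$ with $x\in\fint$ generate the $\A$-algebra $\dotUint$.
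\end{definition}

The map $x\otimes y\mapsto x^-y^+1_\zeta$ identifies $\ff\otimes\ff$ with $\dotU1_\zeta$. The usual proof \cite[\S3.2]{L} applies: the statement holds for the free algebras, and it descends because the commutator of $E_i$ with $x^-$, or of $F_i$ with $x^+$, involves only $\partial_ix$ and $\partial_i^*x$. Moreover
\[
E_i^{(a)}F_i^{(c)}1_\lambda\in\sum_s\A F_i^{(c-s)}E_i^{(a-s)}1_\lambda .
\]
For real $i$ this is the rank one formula \cite[Lemma 3.3]{C1}, and for imaginary $i$ it is immediate. So the $b^-b'^+1_\zeta$ with $b,b'\in B$ form an $\A$-basis of $\dotUint1_\zeta$.

Since $\sigma_i^{a_{ij}}=1$, there is a bar involution of $\dotU$ which fixes $1_\lambda$ and $F_i1_\lambda$, and multiplies $E_i1_\lambda$ by $\sigma_i^{\lambda_i-1}$. In the consistent case it fixes all the generators.

\subsection{Tensor modules}
Modules are weight modules with a parity grading. Let $k_i^+(\lambda)=(\pi_iv_i)^{\lambda_i}$ and $k_i^-(\lambda)=v_i^{-\lambda_i}$, regarded as operators on them. As in \cite{C1}, the generators $E_i$ and $F_i$ act on a tensor product by
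\[
E_i\otimes k_i^-+1\otimes E_i,\qquad F_i\otimes1+k_i^+\otimes F_i,
\]
with the sign rule $(a\otimes a')(x\otimes y)=\pi^{p(a')p(x)}ax\otimes a'y$.

Let $M(\lambda)$ and ${}^\omega M(\lambda)$ be the Verma modules of highest weight $\lambda$ and of lowest weight $-\lambda$, with even generators. We identify both with $\ff$. On $M(\lambda)$ the defining relations give
\[
E_ix=\frac{v_ik_i^-(\lambda-|x|'+i')}{1-\pi_iv_i^2}D_i^\lambda x,\qquad
D_i^\lambda x=\partial_ix-(\pi_iv_i^2)^{\lambda_i}\chi(i,|x|-i)\partial_i^*x .
\]
On ${}^\omega M(\lambda)$, the generator $F_i$ acts as $\pi^{p(i)}\pi_i^{\lambda_i}$ times the same operator. So for $x\otimes y\in M(\lambda)\otimes{}^\omega M(\lambda')$ of weight $\varpi$,
\begin{equation}\label{eq:action}
\begin{aligned}
E_i(x\otimes y)&=\pi^{p(i)p(x)}x\otimes\theta_iy+\frac{v_ik_i^-(\varpi+i')}{1-\pi_iv_i^2}\,D_i^\lambda x\otimes y,\\
F_i(x\otimes y)&=\theta_ix\otimes y+\pi^{p(i)(p(x)+1)}\frac{v_ik_i^+(\varpi-i')}{1-\pi_iv_i^2}\,x\otimes D_i^{\lambda'}y .
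\end{aligned}
\end{equation}
Order $B\times B$ by $(b_1,b_1')<(b,b')$ if $|b|-|b_1|=|b'|-|b_1'|\in\N[I]\setminus\{0\}$. For homogeneous $x,y\in\fint$, \eqref{eq:action} gives
\begin{equation}\label{eq:tri}
x^-y^+(1\otimes1)=x\otimes y+\text{lower terms with coefficients in }\cO[v^{-1}].
\end{equation}
In particular, $M(\lambda)\otimes{}^\omega M(\lambda')\cong\dotU1_{\lambda-\lambda'}$.

\subsection{Highest weight modules}
For $\lambda\in X^+$, let $\cT_\lambda=\sum\ff\theta_i^{\lambda_i+1}$, summed over the $i$ which are real or have $\lambda_i=0$. These generators are killed by every $D_j^\lambda$, so $\cT_\lambda$ is a submodule of both Verma modules. Call the quotients $V(\lambda)$ and ${}^\omega V(\lambda)$, and write $x\eta$ and $x\xi$ for the images of $x\in\ff$.

Put $B(\lambda)=B\setminus\cT_\lambda$. By Theorem \ref{thm:half}, the bar-stable space $\cT_\lambda$ is spanned by a subset of $B$. So $\{b\eta\}$ and $\{\bar b\eta\}$, for $b\in B(\lambda)$, are bases of $V(\lambda)$ and of the lattice $L\eta$.

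Given $\gamma=(\gamma_i)\in\Gamma^I$, let $\ff$ act on $V(\lambda)\otimes\ff$ by
\begin{equation}\label{eq:Phi}
\theta_i(x\eta\otimes y)=\theta_ix\eta\otimes y+\gamma_iv_i^{\lambda_i}\chi(i,|x|)\,x\eta\otimes\theta_iy ,
\end{equation}
and put $\Phi_\gamma(x)=x(\eta\otimes1)$. For $\gamma_i=\pi_i^{\lambda_i}$ this is the action of the $F_i$ on $V(\lambda)\otimes M(\kappa)$, for any $\kappa$. Changing $\gamma$ only rescales the weight spaces of the second factor by roots of unity.

\begin{proposition}\label{prop:split}
We have $\Phi_\gamma(L)\subset L\eta\otimes L$. Moreover, $V(\lambda)$ is irreducible at each specialization of $\pi$.
\end{proposition}

\begin{proof}
It suffices to prove this after adjoining $\tau$ as in Remark \ref{rem:general}. Choose $\tau_i\in\{1,\tau\}$ with $\tau_i^2=\pi_i$. Add an imaginary index $\infty$ to $I$, with
\[
\chi(\infty,\infty)=v^2,\qquad\chi(i,\infty)=(\tau_iv_i)^{\lambda_i}.
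\]
Theorem \ref{thm:crystal} applies to the resulting algebra $\tff\supset\ff$, and we mark its objects by a tilde. Crystal vectors of $\ff$ remain crystal vectors of $\tff$, by their recursive description.

Let $\tff_1=\ff\theta_\infty\ff$ and $K=\tff_1\cap\bigcap_{i\in I}\tilde K_i^*$. The mirror operators $A_i^*(z)=\theta_iz-\chi(i,|z|)z\theta_i$ preserve $K$, so $\tff_1=K\ff$. For $z,z'\in K$ and $y,y'\in\ff$ we have $(zy,z'y')=(z,z')(y,y')$. Hence multiplication identifies $K\otimes\ff$ with $\tff_1$.

Let $\phi(x)$ be the orthogonal projection of $x\theta_\infty$ to $K$. Then $\phi:\ff\to K$ is onto, and $\phi(\theta_ix)=A_i^*\phi(x)$. The mirror image of \eqref{eq:serre} gives $\phi(\cT_\lambda)=0$.

Let $b\in B(\lambda)$ and $i\in I$. The vector $b\theta_\infty$ is a crystal vector, and we show that it is not equivalent to any vector of $\tilde W_i^*$. Write $b\approx b_0=y\theta_i^{(n)}$, with $y\in K_i^*$ a crystal vector. Then $b\in\ff\theta_i^n$ by Theorem \ref{thm:half}. So either $n\le\lambda_i$, or $i$ is imaginary and $\lambda_i>0$. The projection of $b_0\theta_\infty$ to $\tilde K_i^*$ is $z=y\cdot(A_i^*)^{(n)}\theta_\infty$, which lies in $\tilde L$. By the mirror image of \eqref{eq:serre},
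\[
(b_0\theta_\infty,z)=(b_0,b_0)\prod_{0\le s<n}\bigl(1-(\pi_iv_i^2)^{\lambda_i}\chi(i,i)^s\bigr)\in\tilde\Gamma_v .
\]
As $z$ is orthogonal to $\tilde W_i^*$, the assertion follows.

We now prove by induction on the weight that the $\phi(b)b'$, for $b\in B(\lambda)$ and $b'\in B$, form an adapted basis of $\tff_1$. First let $b'\ne1$. Then $b'\approx y\theta_i^{(n)}$ with $n\ge1$ and $y\in K_i^*$ a crystal vector, and such vectors span $L_{|b'|}$. By induction $\phi(b)y\in\tilde K_i^*$ is a crystal vector, hence so is $\phi(b)y\theta_i^{(n)}$. Therefore $\phi(b)b'$ is a crystal vector equivalent to a vector of $\tilde W_i^*$.

In the given weight, these vectors are almost orthonormal and span $K^\perp$. By the preceding paragraphs and (P), $\phi(b)\approx b\theta_\infty$ for the $b\in B(\lambda)$ of the remaining weight. Since $(b\theta_\infty,b_1\theta_\infty)=(b,b_1)$, these $\phi(b)$ are almost orthonormal. They span $K$ in the given weight, which completes the induction.

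Thus $x\eta\otimes y\mapsto\phi(x)y$ identifies $L\eta\otimes L$ with $\tilde L\cap\tff_1$. Left multiplication becomes \eqref{eq:Phi} with $\gamma_i=\tau_i^{\lambda_i}$, and $\Phi_\gamma(x)$ becomes $x\theta_\infty$. As $L\theta_\infty\subset\tilde L$, the inclusion holds for this $\gamma$, and hence for all $\gamma$.

Finally, $\partial_i\phi=\phi D_i^\lambda$. Indeed, both maps kill $1$ and satisfy the recursion
\[
T(\theta_jx)=\delta_{ij}\bigl(1-\chi(i,|x|+\infty)^2\bigr)\phi(x)+\chi(i,j)A_j^*T(x).
\]
If $|x|\ne0$ and every $E_i$ kills $x\eta$, it follows that $\phi(x)$ is orthogonal to $\ff\theta_\infty$, and so to $K$. Hence $x\eta=0$. This gives irreducibility.
\end{proof}

\section{Canonical bases}

In this section we construct the bases of the tensor products and of $\dotU$, and compare them through a contraction map.

\subsection{The canonical basis of $N(\lambda,\lambda')$}
For $\lambda,\lambda'\in X^+$ and $\zeta=\lambda-\lambda'$, put
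\[
N(\lambda,\lambda')=V(\lambda)\otimes{}^\omega V(\lambda'),\qquad \cL=L\eta\otimes L\xi,\qquad {}_\A N=\dotUint(\eta\otimes\xi).
\]

\begin{theorem}\label{thm:tensor}
The formula $\Psi(u(\eta\otimes\xi))=\bar u(\eta\otimes\xi)$ defines a bar involution of $N(\lambda,\lambda')$. For $b\in B(\lambda)$ and $b'\in B(\lambda')$ there is a unique
\[
(b\diamondsuit b')_{\lambda,\lambda'}\in{}_\A N\cap\Psi(\cL)\cap(b\eta\otimes b'\xi+v\cL).
\]
These elements form a global basis. They are fixed by $\Psi$ if the datum is consistent.
\end{theorem}

\begin{proof}
The bar-stable left ideal $Q=\dotU\cT_\lambda^-1_\zeta+\dotU\cT_{\lambda'}^+1_\zeta$ kills $\eta\otimes\xi$. It contains $b^-b'^+1_\zeta$ if $b'\notin B(\lambda')$. If $b\notin B(\lambda)$, it contains $b'^+b^-1_\zeta$, which up to $\Gamma$ is $b^-b'^+1_\zeta$ plus an $\A$-combination of lower terms. So, modulo $Q$, the elements $b^-b'^+1_\zeta$ with $(b,b')\in B(\lambda)\times B(\lambda')$ span $\dotUint1_\zeta$.

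By \eqref{eq:tri}, their images $e_{b,b'}$ form a basis of $N(\lambda,\lambda')$. Hence $Q$ is the annihilator of $\eta\otimes\xi$ in $\dotU1_\zeta$, and $\Psi$ is well defined. We have $\overline{b^-b'^+1_\zeta}=\epsilon\,\bar b^-\bar b'^+1_\zeta$ for some $\epsilon\in\Gamma$. Now apply Lemma \ref{lem:global} with $s_{b,b'}=b\eta\otimes b'\xi$ and $s'_{b,b'}=\epsilon\,\bar b\eta\otimes\bar b'\xi$. Uniqueness follows from \eqref{eq:unique}.
\end{proof}

\subsection{The limit and the contraction}
Replacing $X$ by $X\oplus\Z^I$, with $(\lambda,\kappa)_i=\lambda_i+\kappa_i$, does not change $\dotU1_\zeta$. We may therefore shift weights by any $\kappa\in\Z^I$.

Let $u\in\dotU1_\zeta$ and $\lambda-\lambda'=\zeta$. By \eqref{eq:action}, the vector
\[
u(1\otimes1)\in M(\lambda+\kappa)\otimes{}^\omega M(\kappa+\lambda')=\ff\otimes\ff
\]
is a polynomial in the quantities $w_i=(\pi_iv_i^2)^{\kappa_i}$. Such a polynomial is determined by its values for $\kappa\in\Z^I$. Let $\iota(u)$ be its constant term. It is computed from \eqref{eq:action} by replacing $D_i^\lambda$ and $D_i^{\lambda'}$ by $\partial_i$, so it depends only on $u$. It satisfies \eqref{eq:tri}, so $\iota:\dotU1_\zeta\to\ff\otimes\ff$ is bijective.

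\begin{lemma}\label{lem:contract}
Let $\lambda,\lambda'\in X^+$ with $\lambda-\lambda'=\zeta$. Define $t:\ff\otimes\ff\to N(\lambda,\lambda')$ by $t(\iota(u))=u(\eta\otimes\xi)$. Then $t(x\otimes y)\in x\eta\otimes y\xi+v\cL$ for all $x,y\in L$.
\end{lemma}

\begin{proof}
There are module maps, each sending the generator to the evident vector,
\begin{gather*}
\Phi:M(\lambda+\kappa)\to V(\lambda)\otimes M(\kappa),\qquad
\Phi':{}^\omega M(\kappa+\lambda')\to{}^\omega M(\kappa)\otimes{}^\omega V(\lambda'),\\
\delta_\kappa:M(\kappa)\otimes{}^\omega M(\kappa)\cong\dotU1_0\to\K ,
\end{gather*}
where $\K$ is the trivial module. The map $\Phi$ is $\Phi_\gamma$ with $\gamma_i=\pi_i^{\lambda_i}$. After the flip $y'\otimes y\mapsto\pi^{p(y)p(y')}y\otimes y'$, the map $\Phi'$ is $\Phi_\gamma$ for $\lambda'$ with $\gamma_i=1$. Both are independent of $\kappa$, and they preserve lattices by Proposition \ref{prop:split}.

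The value $\delta_\kappa(x\otimes y)$ vanishes unless $|x|=|y|$. From $\delta_\kappa F_i=0$ and \eqref{eq:action} with $\varpi=i'$, we get
\[
\delta_\kappa(\theta_ix\otimes y)=-\pi^{p(i)(p(x)+1)}\frac{v_i}{1-\pi_iv_i^2}\,\delta_\kappa(x\otimes D_i^\kappa y).
\]
So $\delta_\kappa(x\otimes y)$ is a polynomial in the $w_i$. For $x,y\in\ff_\nu$, its constant term $\delta(x\otimes y)$ lies in $\pm\Gamma_v\prod_iv_i^{\nu_i}\,(x,y)$. Thus $\delta(L_\nu\otimes L_\nu)\subset v\cO$ for $\nu\ne0$.

For every $\kappa$, the module map $(1\otimes\delta_\kappa\otimes1)(\Phi\otimes\Phi')$ sends $u(1\otimes1)$ to $u(\eta\otimes\xi)$. Taking constant terms gives $t=(1\otimes\delta\otimes1)(\Phi\otimes\Phi')$. The terms of $\Phi(x)\otimes\Phi'(y)$ whose middle factors have weight $0$ contribute $x\eta\otimes y\xi$. All other terms contribute elements of $v\cL$.
\end{proof}

\subsection{The canonical basis of $\dotU$}

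\begin{theorem}\label{thm:main}
Take any admissible super datum and any root datum. For $\zeta\in X$ and $b,b'\in B$ there is a unique $u=b\diamondsuit_\zeta b'\in\dotUint1_\zeta$ such that
\[
\iota(u)\in b\otimes b'+v(L\otimes L),\qquad \iota(\bar u)\in L\otimes L .
\]
These elements have the following properties.
\begin{enumerate}
\item They form an $\A$-basis of $\dotUint$ and a $\K$-basis of $\dotU$. Moreover $b\diamondsuit_\zeta1=b^-1_\zeta$ and $1\diamondsuit_\zeta b'=b'^+1_\zeta$.
\item For all $\lambda,\lambda'\in X^+$ with $\lambda-\lambda'=\zeta$,
\[
(b\diamondsuit_\zeta b')(\eta\otimes\xi)=
\begin{cases}
(b\diamondsuit b')_{\lambda,\lambda'}&\text{if }b\in B(\lambda)\text{ and }b'\in B(\lambda'),\\
0&\text{otherwise.}
\end{cases}
\]
If the root datum is $Y$-regular, this characterizes $b\diamondsuit_\zeta b'$ in $\dotU1_\zeta$.
\item Their $R$-span is bar-stable. If the datum is consistent, each of them is bar-invariant.
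\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:global} to $\dotUint1_\zeta$ and the lattice $\dot L=\iota^{-1}(L\otimes L)$, with
\[
e_{b,b'}=b^-b'^+1_\zeta,\qquad s_{b,b'}=\iota^{-1}(b\otimes b'),\qquad s'_{b,b'}=\epsilon\,\iota^{-1}(\bar b\otimes\bar b').
\]
Here $\epsilon$ is as in the proof of Theorem \ref{thm:tensor}. Together with \eqref{eq:unique}, this gives existence, uniqueness and (1). It also gives (3), since the $R$-span of this global basis is $\dotUint1_\zeta\cap\dot L\cap\overline{\dot L}$.

Let $z=(b\diamondsuit_\zeta b')(\eta\otimes\xi)\in{}_\A N$. Lemma \ref{lem:contract}, applied to $\iota(u)$ and to $\iota(\bar u)$, gives $z\in b\eta\otimes b'\xi+v\cL$ and $\Psi(z)\in\cL$. If $b\eta\otimes b'\xi\ne0$, Theorem \ref{thm:tensor} identifies $z$ with $(b\diamondsuit b')_{\lambda,\lambda'}$. Otherwise $z=0$ by \eqref{eq:unique}.

In the $Y$-regular case we can make all $\lambda_i$ and $\lambda_i'$ large, so that $B(\lambda)$ and $B(\lambda')$ contain any given finite subset of $B$. By \eqref{eq:tri}, an element of $\dotU1_\zeta$ which kills every $\eta\otimes\xi$ is then zero. This completes (2).
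\end{proof}

The set $\dot\cB$ of all $b\diamondsuit_\zeta b'$ and $\pi(b\diamondsuit_\zeta b')$ does not depend on the choice of $B\subset\cB$. We call it the \emph{canonical basis} of $\dotU$.

\begin{remark}
Take a bar-consistent anisotropic datum and $\varsigma=\pi$. The basis of \cite{CHW2} consists of bar-invariant integral crystal vectors, so it equals $\cB$ by \eqref{eq:unique}. Theorems \ref{thm:tensor} and \ref{thm:main} then recover the bases of \cite[Theorems 4.5, 4.14]{C1}.

For $\gl(m|1)$, the $V(\lambda)$ with $\lambda\in X^+$ are the irreducible polynomial modules, up to twisting by one-dimensional modules (see \cite[\S2.1]{C2}). So Theorem \ref{thm:main} gives the extension proposed in \cite{C1,C2}. For the orthosymplectic and exceptional types with an isotropic root, the $V(\lambda)$ are in general infinite-dimensional.
\end{remark}

\section{Necessity of the hypotheses}

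In this section we show that admissibility is forced by almost orthonormality, and that in anisotropic type bar-consistency is forced by bar-invariance.

\subsection{Admissibility}

\begin{theorem}\label{thm:sharp}
A super datum is admissible if and only if $\fint$ has an almost orthonormal $\A$-basis $B$ such that $B$ and $\bar B$ span the same $\cO$-module.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:half}. For the other we may specialize $\pi$, so that $R=\Z$.

Let $(e_h)$ be an $\A$-basis of $\fint_\nu$ with $\bar e_h=\pm e_h$. The transition matrix from $(e_h)$ to $B\cap\ff_\nu$ has determinant $\pm v^a$. The transition matrix from $B\cap\ff_\nu$ to its bar image then has determinant $\pm v^{-2a}$, so $a=0$. Hence the Gram determinant of $(e_h)$ lies in $\pm1+v\cO$. We apply this in three weights.

If $i\ne j$ and $i\cdot j>0$, the basis $\theta_i\theta_j,\theta_j\theta_i$ has Gram determinant $1-v^{-2i\cdot j}$. This is impossible, which proves (a). If $i\cdot i=0$ and $\pi^{p(i)}=1$, then $(\theta_i^2,\theta_i^2)=2$. This is also impossible, which proves (c).

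Let $i$ be real and $j\ne i$. By \eqref{eq:rightdiv} and \eqref{eq:norm}, the Gram determinant of the vectors $\theta_i^{(N-k)}\theta_j\theta_i^{(k)}$ lies in
\[
\Gamma_v\prod_{0\le s<k\le N}\bigl(1-v^{-2i\cdot j}(\pi_iv_i^{-2})^s\bigr).
\]
If no factor is zero, these vectors form an $\A$-basis, and for large $N$ the determinant has a pole at $v=0$. So some factor is zero. This means that $a_{ij}=-s$ and $\pi_i^s=1$, which is (b).
\end{proof}

\begin{corollary}
Such a basis exists for some simple system of $\gl(m|n)$, and some sign of the invariant form, if and only if $\min(m,n)\le2$.
\end{corollary}

\begin{proof}
A simple system has the form $\alpha_k=e_k-e_{k+1}$, where $e_1,\dots,e_{m+n}$ is an ordering of the standard basis. We have $\alpha_{k-1}\cdot\alpha_k=-(e_k,e_k)$. So (a) says that only $e_1$ and $e_{m+n}$ may have negative squared length. Conditions (b) and (c) always hold.
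\end{proof}

\subsection{Bar-invariance}
Let $R=\Z^\pi$, and consider an admissible datum whose indices are all real. Assume that its Dynkin diagram is connected and that some index is odd. Dividing the form by a constant only renames a power of $v$, so we normalize $\gcd(d_i)=1$.

We use the following consequence of Lusztig's geometric construction \cite[Chapters 9--14]{L}. Suppose that a Cartan datum arises from a quiver with an admissible automorphism. At $\pi=1$, a monomial in divided powers is the class of the direct image of the shifted constant sheaf on the corresponding variety of representations with stable flags. The canonical basis consists, up to sign, of classes of simple perverse sheaves fixed by the automorphism. If such a sheaf occurs in the direct image exactly once, and without shift, then its coefficient in the monomial is $\pm1$.

\begin{theorem}\label{thm:bar}
The following are equivalent.
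\begin{enumerate}
\item The datum is bar-consistent, that is, $d_i\equiv p(i)\pmod2$ for all $i$.
\item For some choice of $\varsigma$, the algebra $\fint$ has an $\A$-basis $B'$ with $\bar b\in R^\times b$ for all $b\in B'$, which specializes at $\pi=1$ to Lusztig's canonical basis.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is proved in \cite{CHW2}. Suppose that (1) fails. We shall find two monomials with different bar eigenvalues which both contain one canonical basis element with coefficient $\pm1$.

Let $o_i$ be the $2$-adic valuation of $d_i$. Call $(i,j)$ \emph{bad} if $p(i)=1$ and either $o_j<o_i$, or $o_j=o_i$ and $p(j)=0$. A bad pair exists, because $\gcd(d_i)=1$ and (1) fails. Choose one at minimal distance, and number a shortest path from $i$ to $j$ by $0,1,\dots,r$.

For $0<k<r$, none of $(0,k)$, $(k,r)$, $(k,0)$ is bad, and this forces $p(k)=0$. The path is a full subdiagram, and we use only weights supported on it. Put $w_k=-k\cdot(k+1)$, computed with the form on $\Z[I]$, and $\ell=\operatorname{lcm}(d_0,d_r)$.

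Form the quiver with vertices $\Z/d_k$ at level $k$, and with an arrow from $(s\bmod d_k)$ to $(s\bmod d_{k+1})$ for each $s\in\Z/w_k$. Adding $1$ is an admissible automorphism which yields the datum of the path. Each integer $s$ determines the path $(s\bmod w_k)_k$ from level $0$ to level $r$. Let $\Sigma$ be the set of the $\ell$ distinct paths obtained from $0\le s<\ell$. We define two representations.
\begin{itemize}
\item Take the projective representation spanned by the paths starting at level $0$. Let $C$ be its quotient by the span of $\Sigma$.
\item Take the injective representation with basis dual to the paths ending at level $r$. Let $D$ be the subrepresentation obtained by keeping, at level $0$, only the vectors dual to $\Sigma$.
\end{itemize}
A homomorphism $C\to D$ is given by a vector of $D$ at level $0$ which is killed by every path in $\Sigma$. Hence $\operatorname{Hom}(C,D)=0$.

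Let $c_k$ and $a_k$ be the dimensions of $C$ and $D$ at a vertex of level $k$. Then $c_0=a_r=1$, $a_0=\ell/d_0$, and
\[
d_kc_k=w_{k-1}c_{k-1}\quad(0<k<r),\qquad d_rc_r=w_{r-1}c_{r-1}-\ell .
\]
It follows that
\begin{equation}\label{eq:euler}
\sum_kd_ka_kc_k=\sum_{k<r}w_kc_ka_{k+1}.
\end{equation}
The integer $a_0$ is odd, since $o_r\le o_0$. If $p(r)=1$, then both $w_{r-1}/d_r$ and $\ell/d_r$ are even, so $c_r$ is even. Thus $\sum_kp(k)a_kc_k$ is odd.

Write $\theta^{(\nu)}=\theta_0^{(\nu_0)}\cdots\theta_r^{(\nu_r)}$, and put $x_1=\theta^{(a)}\theta^{(c)}$ and $x_2=\theta^{(a+c)}$. We have $\bar x_s=\epsilon_sx_s$ with $\epsilon_s\in\Gamma$. Since $\varsigma^{w_k}=1$, \eqref{eq:euler} gives
\begin{equation}\label{eq:mismatch}
\epsilon_1\epsilon_2=\prod_k\sigma_k^{a_kc_k}=\pi .
\end{equation}

At $\pi=1$, the monomial $x_2$ is the canonical basis element given by the constant sheaf on the space $\mathbf E$ of representations of dimension $a+c$. The monomial $x_1$ is the direct image from the variety of pairs consisting of a point of $\mathbf E$ and a subrepresentation of dimension $c$. This variety is smooth and irreducible, and by \eqref{eq:euler} its dimension is $\dim\mathbf E$.

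At the point $(C\oplus D,C)$, the tangent space to the fibre is $\operatorname{Hom}(C,D)=0$. So over a dense open subset of $\mathbf E$ the map is a connected finite covering. The constant perverse sheaf therefore occurs exactly once in the direct image, without shift. Hence $x_2$ has coefficient $\pm1$ in $x_1$ at $\pi=1$.

Now suppose that (2) holds. Let $b\in B'$ specialize to $x_2$, with $\bar b=\epsilon b$, and let $f_s\in\A$ be the coefficient of $b$ in $x_s$. At $\pi=1$ we have $f_s=\pm1$, so at $\pi=-1$ the constant term of $f_s$ is odd. Comparing constant terms in $\epsilon\bar f_s=\epsilon_sf_s$ gives $\epsilon_1=\epsilon=\epsilon_2$ at $\pi=-1$. This contradicts \eqref{eq:mismatch}.
\end{proof}

\begin{example}
The smallest case is $A^{(4)}(0,2)$, where $I=\{0,1\}$, $p(0)=1$, $p(1)=0$, $d_0=d_1=1$ and $a_{01}=a_{10}=-2$. Here $x_1=\theta_0\theta_1\theta_0\theta_1$ and $x_2=\theta_0^{(2)}\theta_1^{(2)}$. One computes $(x_1,x_2)=\pi$ and $(x_2,x_2)\in\pi+v\cO$. The construction of Theorem \ref{thm:half} then gives $x_1-x_2\in\cB$. Its bar image is $x_1-\pi x_2$, for either choice of $\varsigma$.
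\end{example}

\end{document}
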